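\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1.}\ }

\title[Minimal solutions and monodromy matrices]{On minimal entire solutions
of difference equations and the order of their monodromy matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\psi(z+h)=M(z)\psi(z)$, where $M$ is a
trigonometric polynomial with values in $SL(N,\C)$. For $N=2$, Buslaev and
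Fedotov constructed its minimal entire solutions under a symmetry condition
and a consistency condition. They showed that two such solutions, if
independent, have a monodromy matrix of the same order as $M$. We prove that
minimal solutions exist for every $M$ and $N$. On the family of matrices
studied by these authors, independence can always be achieved, so that the
monodromization procedure never breaks down.

We then find how much the order can grow in higher dimensions. For irrational
$h/2\pi$, the orders at $\pm i\infty$ can always be preserved if and only if
$N\le3$. For $N\ge4$ they need be multiplied by at most $(2N-4)/(N-1)$, up to
an additive constant, and this factor is optimal for every $N$.
\end{abstract}
\maketitle

\section{Introduction: definitions and main results}

Let $h>0$, and let $M$ be a $2\pi$-periodic matrix trigonometric polynomial
with constant nonzero determinant. Our subject is the equation
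\begin{equation}\label{eq}
\psi(z+h)=M(z)\,\psi(z),\qquad z\in\C,\quad \psi(z)\in\C^N .
\end{equation}
The translation by $2\pi$ acts on its solutions. The matrix of this action,
the monodromy matrix, is $h$-periodic and defines a new equation of the same
kind. Repeating this passage is the monodromization procedure of Buslaev and
Fedotov. It is a finite dimensional dynamical system if all the successive
matrices are trigonometric polynomials of bounded order.

In \cite{BF}, Buslaev and Fedotov obtained such matrices for $N=2$ from
minimal entire solutions. Their existence theorem requires equal growth at
$\pm i\infty$ and a consistency condition. Their theorem on the monodromy
matrix assumes that a certain Wronskian is nonzero, which they announce to be
true for typical $M$. We remove these three hypotheses. Then we determine, for
every $N$, the optimal bound for the order of the monodromy matrix.

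\subsection{Notations}
If $f$ is meromorphic in $e^{iz}$ at $0$, that is, at $z=+i\infty$, then
$n_+(f)$ is the order of its pole there. A zero counts as a pole of negative
order, and $n_+(0)=-\infty$. The number $n_-(f)$ is defined in the same way at
$z=-i\infty$. For a matrix we take the maximum over the entries. The class
$\tau_{m,l}$ consists of the trigonometric polynomials with $n_+\le m$ and
$n_-\le l$. A nonzero trigonometric polynomial satisfies
\begin{equation}\label{prod}
n_+(f)+n_-(f)\ge0,
\end{equation}
with equality only for monomials. We put
$$w=e^{2\pi iz/h},\qquad q=e^{4\pi^2i/h}.$$
For $h$-periodic functions, $n_\pm$ and $\tau_{m,l}$ refer to $w$ in place of
$e^{iz}$. The symbol $C_N$ stands for constants depending only on $N$.

\subsection{Tempered solutions and monodromy matrices}
A function is {\it tempered} if it grows at most exponentially in each
vertical strip. An entire matrix solution $\Psi$ of \eqref{eq} is {\it
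fundamental} if $\det\Psi$ has no zeros. Its {\it monodromy matrix} $\M$ is
defined by
$$\Psi(z+2\pi)=\Psi(z)\,\M^t(z).$$
If $\Psi$ is tempered, then $\M$ is a Laurent polynomial in $w$ with constant
determinant, see Section 3. In \cite{BF}, $\det\Psi$ itself is required to be
constant; this will be so in Theorem \ref{T2}. The next equation of the
monodromization procedure has the matrix $\M$ and the step $2\pi$ reduced
modulo $h$.

\subsection{Existence of minimal entire solutions}
Let $\det M=1$. A {\it basis at $\pm i\infty$} is a tempered matrix solution,
analytic in a half-plane $\pm\im z>Y$, with constant nonzero determinant. Fix
such a basis at each of the two points. An entire solution has $2N$
coefficients with respect to them, all $h$-periodic. A nonzero solution is
{\it minimal} if these coefficients are bounded and $N-1$ of them tend to zero
at the corresponding infinity. Minimal solutions are tempered.

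\begin{theorem}\label{T1}
Let $N$, $h$ and $M$ with $\det M=1$ be arbitrary. Bases at $\pm i\infty$
exist. For any two of them, and any choice of $N-1$ coefficients, there is a
minimal entire solution for which the chosen coefficients tend to zero.
\end{theorem}

To compare this with \cite{BF}, let $N=2$, $M_{12}\not\equiv0$, and
$$v(z)=M_{11}(z)+M_{22}(z-h)\,M_{12}(z)/M_{12}(z-h).$$
Assume that $m=n_+(v)$ and $l=n_-(v)$ are positive. Theorems 1.1a and 1.1b of
\cite{BF} provide {\it canonical} bases $f_{1,2}$ at $+i\infty$ and $g_{1,2}$
at $-i\infty$. They satisfy
\begin{equation}\label{bloch}
\begin{aligned}
f_{1,2}(z+2\pi)&=w^{\pm m}\alpha_{1,2}(w)\,f_{1,2}(z),\\
g_{1,2}(z+2\pi)&=w^{\pm l}\beta_{1,2}(w)\,g_{1,2}(z),
\end{aligned}
\end{equation}
where $\alpha_{1,2}$ are analytic and nonzero at $w=0$, and $\beta_{1,2}$ at
$w=\infty$. Write
\begin{equation}\label{ABCD}
\psi=Af_1+Bf_2=Cg_1+Dg_2,
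\end{equation}
and denote by $\psi_A,\dots,\psi_D$ minimal solutions for which the indicated
coefficient tends to zero. Theorem 1.2 of \cite{BF} gives these four solutions
if $m=l$ and the two bases are consistent. By Theorem \ref{T1}, neither
condition is needed.

\subsection{The invariant family for $N=2$}
For $m,l\ge1$, let $\Omega(m,l)$ consist of the matrices with determinant $1$
such that $n_+(M_{11})=m$, $n_-(M_{11})=l$ and
$$M_{12}\in\tau_{m,l-1},\qquad M_{21}\in\tau_{m-1,l},\qquad
M_{22}\in\tau_{m-1,l-1}.$$
For these matrices $M_{12}\not\equiv0$, $n_+(v)=m$ and $n_-(v)=l$. The family
$\Omega(n)$ of \cite{BF} is $\Omega(n,n)$.

A canonical basis depends on a branch of a logarithm. Up to constant factors,
the other branches at $+i\infty$ give the bases $w^jf_1,\ w^{-j}f_2$, where
$j\in\Z$. Let $\psi_D^j$ and $\psi_B^j$ be minimal solutions corresponding to
this basis and to $g_{1,2}$. We call $M$ {\it split} if $m=l$ and
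\begin{equation}\label{split}
M(z)=U(z+h)\diag(c_1e^{imz},\,c_2e^{-imz})\,U(z)^{-1},
\end{equation}
where $U$ is a trigonometric polynomial whose determinant has no zeros.

\begin{theorem}\label{T2}
Let $N=2$, $\det M=1$, $M_{12}\not\equiv0$, $m=n_+(v)>0$ and $l=n_-(v)>0$.

{\rm(i)} A pair $\psi_D^j,\psi_B^j$ with nonzero Wronskian exists for some $j$
if and only if $M$ is not split. If \eqref{eq} has no tempered entire Bloch
solution, in particular if $m\ne l$, one can take $|j|<m+l$.

{\rm(ii)} For such a pair the Wronskian is constant, both solutions are unique
up to constant factors, and the monodromy matrix belongs to $\Omega(m,l)$.

{\rm(iii)} No matrix in $\Omega(m,l)$ is split.
\end{theorem}

Thus, for {\it every} $h$ and {\it every} $M\in\Omega(m,l)$, all the steps of
the monodromization procedure can be made inside $\Omega(m,l)$. This covers
the difference Schr\"odinger equation with any nonconstant real trigonometric
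polynomial potential, at every complex energy.

\subsection{The order of the monodromy matrix in any dimension}
Put
\begin{equation}\label{mu}
\mu_\pm=\lim_{k\to\infty}\frac1k\,n_\pm\big(M(z+(k-1)h)\cdots M(z)\big),
\qquad c_N=\frac{2N-4}{N-1}.
\end{equation}
The limits exist by subadditivity, and $0\le\mu_\pm\le n_\pm(M)$. The next two
theorems are our main result.

\begin{theorem}\label{T3}
Let $h/2\pi$ be irrational. Equation \eqref{eq} has a tempered fundamental
solution whose monodromy matrix satisfies
$$n_\pm(\M)=\lceil\mu_\pm\rceil\quad\text{if }N\le3,\qquad
n_\pm(\M)\le c_N\,\mu_\pm+C_N\quad\text{if }N\ge4 .$$
\end{theorem}

The numbers $\mu_\pm$ are invariants of the monodromization (Proposition
\ref{Pmod}). Hence the losses do not accumulate: the same bounds hold at all
the steps of the procedure.

\begin{theorem}\label{T4}
Let $N\ge4$ and $h>0$. There are matrices $M$ with $\det M=1$ and arbitrarily
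large $n_+(M)+n_-(M)$ such that, for every tempered fundamental solution,
$$n_+(\M)+n_-(\M)\ge c_N\big(n_+(M)+n_-(M)\big)-C_N .$$
If $N\ge5$, there are also $n$ and $M\in\tau_{n,n}$ with $\det M=1$ for which
no such $\M$ belongs to $\tau_{n,n}$.
\end{theorem}

So all the classes $\tau_{m,l}$ are preserved exactly when $N\le3$, and the
factors $c_4=4/3$, $c_5=3/2,\dots$ cannot be lowered. We do not decide whether
the symmetric classes $\tau_{n,n}$ are preserved for $N=4$.

\subsection{Earlier work}
Minimal solutions were later studied by Fedotov for the potential
$e^{-2\pi iz}$ \cite{F1} and for a family of meromorphic $2\times2$ matrices
\cite{F2}. Related correspondences between difference equations appear in
\cite{Ra} for elliptic coefficients and in \cite{GW} for basic hypergeometric
equations. For $|q|<1$, equations with Laurent polynomial matrices are
classified in \cite{BP}, following Kontsevich and Soibelman. We know of no
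earlier bound for the order of $\M$ when $N>2$.

Several of our tools are classical. Praagman \cite{P} solved difference
equations by means of vector bundles. Changing local exponents to balance a
bundle on the sphere, and bounding its splitting type by irreducibility, are
ideas of Plemelj and Bolibrukh, see \cite{AB}. The degrees of subsection
\ref{Scan} imitate Deligne's canonical extension, and Lemma \ref{Lmerge}
adapts Katz's construction of cyclic vectors \cite{Ka}.

\subsection{The plan of the paper}
Section 2 contains algebraic preliminaries. Theorems \ref{T1} and \ref{T2} are
proved in Sections 3 and 4. Sections 5 and 6 together prove Theorem \ref{T3}.
The examples of Theorem \ref{T4} are built in Section 7.

\section{Degrees, heights and slopes}

Let $R=\C[w,w^{-1}]$, $K_+=\C((w))$ and $K_-=\C((1/w))$. The function $n_\pm$
is defined on $K_\pm$. We refer to the two signs as the two {\it ends}.

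\subsection{Degrees and heights}
A {\it degree} on a finite dimensional $K_\pm$-space $V$ is a function $\nu$,
real on nonzero vectors, such that
$$\nu(fu)=n_\pm(f)+\nu(u),\qquad \nu(u+u')\le\max(\nu(u),\nu(u')).$$
It is the logarithm of a non-archimedean norm. As is well known, it has an
{\it orthogonal} basis, for which $\nu(\sum f_ie_i)=\max\nu(f_ie_i)$, and an
orthogonal basis of a subspace extends to one of $V$. Subspaces, quotients,
duals and exterior powers inherit degrees. If $\nu\le\nu'$ and both induce the
same degree on the top exterior power, then $\nu=\nu'$.

Let $\V$ be a free $R$-module of rank $N$ with degrees $\nu_\pm$ on
$\V_\pm=\V\otimes K_\pm$. The {\it height} of $u\in\V$ is
$\hgt u=\nu_+(u)+\nu_-(u)$. The height of a direct summand of $\V$ is that of
a generator of its top exterior power. The following is a form of Birkhoff's
factorization.

\begin{lemma}
Some $R$-basis of $\V$ is orthogonal for both degrees.
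\end{lemma}

\begin{proof}
For bases $e_i$, the sums $\sum\hgt e_i$ lie in finitely many classes modulo
$\Z$ and are at least $\hgt\V$. Take a basis with the least sum, and suppose
that it is not orthogonal for, say, $\nu_+$. After multiplying the $e_i$ by
monomials, we find a set $I$ with $\nu_+(e_i)=c$ for $i\in I$ and
$\nu_+(\sum_Ie_i)<c$. Among these $e_i$, replace one with the largest $\nu_-$
by $\sum_Ie_i$. This lowers the sum of the heights, a contradiction.
\end{proof}

Order such a basis so that the numbers $a_i=\hgt e_i$ do not decrease. By
\eqref{prod},
\begin{equation}\label{min}
\hgt\Big(\sum f_ie_i\Big)\ge\max\{a_i:\ f_i\ne0\}.
\end{equation}
Thus $a_j$ is the least $c$ for which there are $j$ independent vectors of
height at most $c$. We call the $a_j$ {\it the heights of $\V$}. They depend
monotonically and continuously on the degrees. Let $\bar a$ be their mean, and
put
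$$\delta_j=a_{j+1}-a_j,\qquad S_j=j\bar a-(a_1+\dots+a_j),\qquad
\rho_j=\tfrac12\,j(N-j).$$
If the {\it gap} $\delta_j$ is positive, then
$F_j=\langle e_1,\dots,e_j\rangle$ is independent of the basis and does not
change under small changes of the degrees. Since
$\delta_j=2S_j-S_{j-1}-S_{j+1}$ and $S_0=S_N=0$, we have
\begin{equation}\label{green}
S_i=\sum_jG_{ij}\delta_j,\qquad G_{ij}=\frac{\min(i,j)\,(N-\max(i,j))}N,
\qquad\sum_jG_{ij}=\rho_i .
\end{equation}

By \eqref{min}, $j\bar a-S_j$ is the least height of a nonzero element of
$\wedge^j\V$. Let $W$ be a direct summand of $\V$. Such an element has a
nonzero image, of no greater height, in one of the graded pieces
$\wedge^iW\otimes\wedge^{j-i}(\V/W)$. Therefore
\begin{equation}\label{ext}
S_j(\V)\le S_j(W\oplus\V/W).
\end{equation}

\subsection{Difference modules}
A {\it local module} is a finite dimensional $K_\pm$-space $V$ with an
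additive bijection $T$ such that $T(f(w)u)=f(qw)Tu$. We use two known facts.

\step{A} (Any $q$; see \cite[\S14.4]{Ke}.) There is a unique decomposition
$V=\bigoplus V^\mu$ into submodules such that $V^\mu$ has a degree with
$\nu(Tu)=\nu(u)+\mu$. It is inherited by submodules and quotients. The numbers
$\mu$, with multiplicities $\dim V^\mu$, are the {\it slopes}, and
$\mu\dim V^\mu\in\Z$. Let $T^ku=\sum_{i<k}b_iT^iu$ be the shortest such
relation for $u$. Then the slopes of the submodule generated by $u$ are the
values of $n_\pm$ on the roots of $X^k-\sum b_iX^i$. In particular,
$n_\pm(b_i)\le(k-i)\mu$, where $\mu$ is the largest slope of $V$.

\step{B} ($q$ not a root of unity; see \cite{SV}, and also \cite{PR,DV}.) A
simple module has one slope, whose denominator is the dimension. Every module
has the form $\bigoplus E\otimes J_E$, where the $E$ are pairwise
non-isomorphic simple modules and each $J_E$ is a $\C$-space with a unipotent
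operator. Morphisms come from $\C$-linear maps of the spaces $J_E$. So the
submodules are the sums $\bigoplus E\otimes J'_E$ with $J'_E\subset J_E$
invariant.
\smallskip

A degree is {\it exact} if the $V^\mu$ are mutually orthogonal and
$\nu(Tu)=\nu(u)+\mu$ on each $V^\mu$. Exactness passes to submodules and
quotients. Computing with an exact degree, one sees that the sum of the $j$
largest slopes is $\lim n_\pm(\wedge^jT^k)/k$, the matrices being taken in any
fixed basis.

A {\it module} is a free $R$-module $\V$ of finite rank with such a bijection
$T$. By a submodule of $\V$ we mean an invariant direct summand. A module is
{\it irreducible} if it has no proper nonzero submodule. The transpose of $T$
makes the dual of $\V$ a module for $q^{-1}$, with the same slopes. The duals
of exact degrees are exact, and the heights change sign.

\begin{lemma}\label{Lgap}
Assume that $\nu_\pm(Tu)\le\nu_\pm(u)+m_\pm$ for all $u$.

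{\rm(i)} If $\V$ is irreducible, all its gaps are at most $m_++m_-$.

{\rm(ii)} In some basis, the matrix of $T$ has $n_+\le\lceil m_+\rceil$ and
$n_-\le\lceil m_-+a_N-a_1\rceil$.
\end{lemma}

\begin{proof}
If $\delta_j>m_++m_-$, then $F_j$ is invariant by \eqref{min}. This proves
(i). For (ii), multiply the $e_i$ by monomials so that $0\le\nu_+(e_i)<1$.
Then the entries of $T$ have $n_+<m_++1$ and $n_-<m_-+a_N-a_1+1$.
\end{proof}

\section{Tempered solutions}

In this section $\det M$ may be any monomial in $e^{iz}$. The operator
$u(z)\mapsto M(z-h)u(z-h)$ defines local modules over $\C((e^{\pm iz}))$. We
call their slopes {\it the slopes of $M$}. The largest ones are the numbers
$\mu_\pm$ of \eqref{mu}. We write $z=x+iy$.

\subsection{Solutions near the singular points}

\begin{proposition}\label{Ploc}
In some half-planes $\pm y>Y$, equation \eqref{eq} has invertible analytic
matrix solutions $\Phi_\pm$ that are tempered together with their inverses.
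\end{proposition}

\begin{proof}
We treat $+i\infty$. It suffices to work near the strip $0\le x\le h$, since
the equation then continues the solution and its estimates.

\step{1} Let $t=e^{iz/N!}$. By {\bf A}, there is $P\in GL(N,\C((t)))$ with
$$P(z+h)^{-1}M(z)P(z)=\diag\big(e^{-i\mu z}A_\mu(t)\big),$$
where $\mu$ runs over the slopes and the $A_\mu$ are invertible matrix power
series. Replace $P$ by a long truncation. This changes the right-hand side by
$O(t^L)$, with $L$ as large as we please. Substitute
$\psi=P\diag(e^{-i\mu z(z-h)/2h})\,\varphi$. The diagonal factor commutes with
the blocks $A_\mu$, and it is tempered with its inverse. So, for large $L$, we
obtain
\begin{equation}\label{red}
\varphi(z+h)=B(z)\varphi(z),\qquad B(z)=A+O(e^{-y/N!})\quad(|x|\le2h),
\end{equation}
where $A=\diag A_\mu(0)$.

\step{2} Let $\theta(x)$ be smooth, equal to $0$ for $x\le h/3$ and to $1$ for
$x\ge2h/3$. For large $y$, the matrix
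$$H(z)=\big[(1-\theta(x))I+\theta(x)B(z-h)A^{-1}\big]A^{x/h},\qquad
0\le x\le h,$$
is bounded with its inverse, and it extends to a smooth solution of
\eqref{red}. The matrix $H^{-1}\bar\partial H$ is $h$-periodic and equals
$D+E(z)$, where $D=(\log A)/2h$ and $E=O(e^{-y/N!})$. For $h$-periodic $X$,
the solution $H(I+X)e^{2iyD}$ is analytic wherever
\begin{equation}\label{dbar}
\bar\partial X+[D,X]=-E\,(I+X).
\end{equation}

\step{3} Consider continuous functions on $\C/h\Z$ with the norm
$\sup e^{\eta y}|X|$. For $c\in\C$, the operator $\bar\partial+c$ has the
fundamental solutions
$$\frac{2}{ih}\,\frac{e^{2icy}\,w^j}{1-w},\qquad j\in\Z .$$
Unless $\eta-2\im c\in\frac{2\pi}h\Z$, one of them is integrable with the
weight $e^{\eta y}$, and convolution with it is a bounded right inverse. Put
the operator $[D,\cdot\,]$ in triangular form. It follows that the left-hand
side of \eqref{dbar} has a bounded right inverse for some $\eta\in(0,1/N!)$.
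Now cut $E$ off to a half-plane $y>Y$. For large $Y$, equation \eqref{dbar} is
solved by iteration, and $X=O(e^{-\eta y})$. This gives the required solution.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Analytic solutions of \eqref{eq} are the sections of a vector bundle of rank
$N$ on $\C/h\Z=\{w\ne0,\infty\}$. Extend it to the sphere by declaring
$\Phi_\pm$ to be frames at $w=0,\infty$. By the Birkhoff--Grothendieck
theorem, the extension is a sum $\bigoplus\mathcal O(k_i)$.

Let $\det M=1$. Then $\det\Phi_\pm$ is $h$-periodic, and dividing one column
by it produces a basis at $\pm i\infty$. Use any two such bases as frames. The
Wronskian trivializes the determinant bundle, so that $\sum k_i=0$. The global
sections are the entire solutions with bounded coefficients. They form a space
of dimension at least $\sum(k_i+1)=N$. Any $N-1$ linear conditions therefore
have a nonzero solution. \qed

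\subsection{The module of tempered solutions}
Let $\V$ be the set of tempered entire solutions, and let
$T\psi(z)=\psi(z+2\pi)$.

\begin{proposition}\label{Pmod}
$\V$ is a module of rank $N$. Its bases are exactly the tempered fundamental
solutions, and the matrix of $T$ in such a basis is $\M^t$. At each end, the
slopes of $\V$ are those of $M$.
\end{proposition}

\begin{proof}
The tempered entire solutions are the sections meromorphic at $0$ and
$\infty$. Each $\mathcal O(k_i)$ has such a section without other zeros or
poles. These sections form a basis $\Psi$ of $\V$, and $\Psi^{-1}$ is
tempered. A tempered solution $\Psi G$ is fundamental exactly when
$G\in GL(N,R)$.

Let $M^{(k)}$ be the product in \eqref{mu}, and let $T^{(j)}$ be the matrix of
$T^j$. If $kh=2\pi j+\vartheta$ with $0\le\vartheta<2\pi$, then
$$M^{(k)}(z)=\Psi(z+\vartheta)\,T^{(j)}(z+\vartheta)\,\Psi(z)^{-1}.$$
Letting $z\to\pm i\infty$, we see that
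$n_\pm(M^{(k)})-\frac{2\pi}h\,n_\pm(T^{(j)})$ is bounded in $k$. Hence the
largest slopes coincide. The same argument for the exterior powers gives the
other slopes.
\end{proof}

In particular, if $\det M$ is constant, then the slopes of $\V$ at each end
have zero sum, and $\det\M$ is constant.

\section{Independent minimal solutions for $N=2$}

Here we prove Theorem \ref{T2}. Wronskians are denoted by $\{\cdot,\cdot\}$.
For $\psi\in\V$ written as in \eqref{ABCD}, put $\mathsf a=n_+(A)$,
$\mathsf b=n_+(B)$, $\mathsf c=n_-(C)$ and $\mathsf d=n_-(D)$. The minimal
solutions are defined by the inequalities
\begin{equation}\label{cond}
\begin{aligned}
\psi_B^j:&\quad \mathsf a\le-j,\quad\mathsf b\le j-1,\quad\mathsf c\le0,
\quad\mathsf d\le0;\\
\psi_D^j:&\quad \mathsf a\le-j,\quad\mathsf b\le j,\quad\mathsf c\le0,
\quad\mathsf d\le-1 .
\end{aligned}
\end{equation}
Call $\psi$ {\it primitive} if it spans a direct summand of $\V$. Any solution
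in $\V$ whose Wronskian with such a $\psi$ vanishes equals $p\psi$ with
$p\in R$.

\subsection{Entire Bloch solutions}\label{Sbloch}
Let $\psi$ be a primitive Bloch solution, that is, $\{T\psi,\psi\}=0$. Then
$T\psi=cw^k\psi$. By \eqref{bloch}, a nonzero coefficient $A$, $B$, $C$ or $D$
forces $k=m$, $-m$, $l$ or $-l$ respectively. Hence $m=l$, and either $B=D=0$
or $A=C=0$. A solution of either kind is unique up to a monomial factor. We
denote them, when they exist, by $u_1$ and $u_2$, and put
$$k_1=\mathsf a(u_1)+\mathsf c(u_1),\qquad k_2=\mathsf b(u_2)+\mathsf d(u_2).$$
By \eqref{prod} and \eqref{cond}, $\psi_B^j$ or $\psi_D^j$ can be a multiple
of $u_1$ only if $j\le-k_1$, and a multiple of $u_2$ only if $j>k_2$. If both
solutions exist, their Wronskian has $n_++n_-=k_1+k_2$. So they form a basis
of $\V$ exactly when $k_1+k_2\le0$, and then $k_1+k_2=0$.

Such a basis exists if and only if $M$ is split. Indeed, divide $u_{1,2}$ by
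$\exp(\pm imz^2/2h+\lambda_{1,2}z)$. For suitable $\lambda_{1,2}$ the
quotients are $2\pi$-periodic and tempered, and they form a matrix $U$
satisfying \eqref{split}. The converse is obtained by reversing this step.

\subsection{The choice of $j$}
Fix $i\in\Z$, and write $\psi_B^i=p\psi$, where $\psi$ is primitive and has
$\max(\mathsf c,\mathsf d)=0$. Then $n_-(p)\le0$, so $n_+(p)\ge0$. Hence
$\psi$ has $\mathsf a\le-i$ and $\mathsf b\le i-1$.

\step{1} Suppose that $\mathsf d=0$ and $A\ne0$. Put $j=-\mathsf a\ge i$. Then
$\psi$ can serve as $\psi_B^j$. If $\psi_D^j=p'\psi$, then $n_+(p')\le0$ and
$n_-(p')\le-1$, contrary to \eqref{prod}. So the Wronskian is nonzero.

\step{2} Suppose that $\mathsf d<0$ and $B\ne0$. Put $j=\mathsf b<i$. Then
$\psi$ can serve as $\psi_D^j$. If $\psi_B^j=p'\psi$, then $n_+(p')\le-1$ and
$n_-(p')\le0$. So the Wronskian is again nonzero.

\step{3} In the remaining cases $A=0$ or $B=0$, and $\psi$ is a Bloch
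solution. If this happens for all $i$, the sets $i\le-k_1$ and $i>k_2$ cover
$\Z$. Then both $u_1$ and $u_2$ exist and $k_1+k_2\le0$, so $M$ is split.
Conversely, let $M$ be split. For each $j$, the inequalities \eqref{cond}
allow a nonzero component along only one of $u_1,u_2$, the same one for
$\psi_B^j$ and $\psi_D^j$. Their Wronskian vanishes.

\step{4} If there is no Bloch solution, take $i=0$. Applying \eqref{prod} to
$\{T\psi,\psi\}$ gives $\mathsf a+\mathsf b+\mathsf c+\mathsf d\ge-m-l$. All
four terms are nonpositive, $\mathsf b\le-1$, and in the second case
$\mathsf d\le-1$. Hence $|j|<m+l$. This proves (i).

\subsection{The monodromy matrix}
This part follows \cite[Section 6]{BF}. The Wronskian of two solutions with
bounded coefficients is a bounded entire function, hence a constant. It is
zero for two solutions of the same type in \eqref{cond}. This gives the
uniqueness.

Write $(\psi_D^j,\psi_B^j)=(w^jf_1,w^{-j}f_2)P(w)=(g_1,g_2)Q(w)$. The matrices
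$P(0)$ and $Q(\infty)$ are invertible, and $P_{22}(0)=Q_{21}(\infty)=0$. By
\eqref{bloch}, up to nonzero factors,
\begin{gather*}
w^m\M^t\big|_{w=0}=P(0)^{-1}\diag(0,1)P(0),\\
w^{-l}\M^t\big|_{w=\infty}=Q(\infty)^{-1}\diag(1,0)Q(\infty).
\end{gather*}
The first matrix has zero second column, the other has zero second row, and
both have trace $1$. Thus $\M\in\Omega(m,l)$, which proves (ii).

\subsection{Matrices from $\Omega(m,l)$}
Suppose that $M\in\Omega(m,m)$ satisfies \eqref{split}. At $+i\infty$, the
leading coefficient of $M$ has zero second row and nonzero upper left entry.
The leading term of the first column of $U$ lies in its kernel, and that of
the second column lies in its image. So $n_+(U_{11})\le n_+(U_{21})$ and
$n_+(U_{22})<n_+(U_{12})$, whence $n_+(U_{11}U_{22})<n_+(\det U)$.

At $-i\infty$, the leading coefficient of $M$ has zero second column, and the
columns of $U$ exchange their roles. So $n_-(U_{21})\le n_-(U_{11})$ and
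$n_-(U_{12})<n_-(U_{22})$, whence $n_-(U_{11}U_{22})=n_-(\det U)$. Since
$\det U$ is a monomial, $U_{11}U_{22}$ violates \eqref{prod}. This proves
(iii). \qed

\section{Exact degrees with close heights}

In this section and the next one, $h/2\pi$ is irrational, so that $q$ is not a
root of unity. The module $\V$ is that of Proposition \ref{Pmod}, and
$d=\mu_++\mu_-$.

\subsection{The plan of the proof of Theorem \ref{T3}}
By Lemma \ref{Lgap}, we need degrees that $T$ does not increase much and whose
heights are nearly equal. We first do what can be done with exact degrees.

\begin{proposition}\label{Pmain}
If $N\le3$, there are exact degrees for which all the heights are equal. If
$N\ge4$, there are exact degrees with
\begin{equation}\label{goal}
S_i\le\frac{N-3}{N-1}\,d\,\rho_i,\qquad 0<i<N .
\end{equation}
\end{proposition}

For $N\le3$, this and Lemma \ref{Lgap}(ii) prove Theorem \ref{T3}, because
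$n_\pm(\M)\ge\mu_\pm$ for every basis. For $N\ge4$, the remaining differences
of the heights are removed in Section 6.

Call an integer $j$ {\it good} if $\lfloor N^2/4\rfloor/(N-1)\le j<N/2$.
Suppose that all the gaps are at most $d$, and that $\delta_j=\delta_{N-j}=0$
for a good $j$. Then, by \eqref{green},
\begin{equation}\label{two}
S_i\le d\big(\rho_i-\min(i,j,N-i)\big)\le
d\Big(\rho_i-\frac{i(N-i)}{N-1}\Big),
\end{equation}
which is \eqref{goal}. For $N=3$ it means that the heights are equal. In most
cases, therefore, we have to close two gaps. For $N=4$ there is no good $j$,
and that case is treated last.

\subsection{A family of degrees}\label{Sfam}
Let $U$ be a submodule of a local module $V$ with an exact degree. Extend an
orthogonal basis of $U$ to one of $V$, and add $s\ge0$ to the degrees of the
new vectors. The resulting degree is $\max(\nu(u),\nu(u\bmod U)+s)$, and it is
again exact. We say that $V/U$ is {\it raised} by $s$.

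Let $W$ be an irreducible subquotient of $\V$ of rank $n$, with exact degrees.
Let $U_\pm\subset W_\pm$ be submodules of codimensions $k_\pm$, with
$0<k_+<n$. Raise $W_+/U_+$ by $s$ and $W_-/U_-$ by $t$. By Lemma \ref{Lgap},
the gaps of $W$ are at most $d$ for all $s,t\ge0$. For a direct summand $F$ of
rank $j$, put
$$f_F(s,t)=\hgt F-j\bar a .$$
The {\it $s$-width} of a set of parameters is the diameter of its projection
to the $s$-axis. The $t$-width is defined similarly.

\begin{lemma}\label{Lwidth}
{\rm(i)} Assume that $n$ does not divide $jk_+$. For each $c$, the $s$-width
of $\{f_F\le c\}$ is bounded uniformly in $F$ of rank $j$. The connected
components of $\{\delta_j>0\}$ have uniformly bounded $s$-width.

{\rm(ii)} Let $n\ge4$, and let $Z\subset\{\delta_2>0\}$ be a connected set of
sufficiently large $s$-width. Then $F_2\cap TF_2=0$, and
$a_n-a_1\le(n/2-1)d$ at some point of $Z$.
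\end{lemma}

\begin{proof}
(i) We have $f_F=f^+(s)+f^-(t)$ with convex piecewise linear $f^\pm$. The
derivative of $f^+$ lies in $\Z-jk_+/n$, so its modulus is at least $1/n$.
Also $f_F\ge-S_j\ge-n^2d$ everywhere. Hence $f^+\le\inf f^++c+n^2d$ on
$\{f_F\le c\}$, and this bounds the width. On a component of $\{\delta_j>0\}$,
the summand $F_j$ is constant and $f_{F_j}=-S_j<0$.

(ii) Let $F^i$ be the least direct summand containing
$F_2,TF_2,\dots,T^{i-1}F_2$, and let $r_i$ be its rank. On $Z$, it contains
$r_i$ independent vectors of height at most $a_2+(i-1)d$. So
$f_{F^i}\le n^2d$ on $Z$ for $i\le n$, and by (i), $n$ divides $r_ik_+$. For
$i=1$ this gives $n=2k_+$. Then all the $r_i$ are even. By irreducibility they
increase strictly until they reach $n$. Thus $r_2=4$, $r_{n/2}=n$, and
$a_n\le a_2+(n/2-1)d$ on $Z$. Finally, by (i), $Z$ contains a point where
$a_1=a_2$.
\end{proof}

We also use the Hex theorem \cite{G} in the following form. If two open sets
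cover a square, then a component of the first joins the vertical sides, or a
component of the second joins the horizontal sides. Consequently, {\it two
open sets cannot cover a quadrant if the components of one have bounded
$s$-width and those of the other have bounded $t$-width.} All the points below
are sought in a quadrant $s,t\ge s_0$ with $s_0$ large.

\subsection{Irreducible modules, $N\ne4$}
Let $W=\V$ and $N\ge2$. The slopes at each end have zero sum, and a simple
module of slope zero is one dimensional. So we can take $0<k_\pm<N$. For
$N=2$, Lemma \ref{Lwidth} gives a point with $\delta_1=0$.

Let $j$ be good and coprime to $N$. Lemma \ref{Lwidth}, applied at both ends,
and the Hex theorem give a point with $\delta_j=\delta_{N-j}=0$, and
\eqref{two} applies. For $N\ne4,6$ such a $j$ exists: take $(N-1)/2$ for odd
$N$, take $N/2-1$ if $4$ divides $N$, and take $N/2-2$ otherwise.

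Let $N=6$. The value $j=2$ is good. Suppose that $\delta_2$ and $\delta_4$
never vanish together. By the Hex theorem, Lemma \ref{Lwidth}(ii) applies
either to $\V$ or, with the ends exchanged, to its dual. So $a_6-a_1\le2d$ at
some point. There $S_i/d$ is at most the sum of the two largest numbers
$G_{ij}$. For $i=1,2,3$ these sums are $3/2$, $7/3$, $5/2$, whereas
\eqref{goal} allows $3/2$, $12/5$, $27/10$. The cases $i=4,5$ are symmetric.

\subsection{A composition factor of rank $N-1$}\label{Sbig}
Assume that $\V$ has an irreducible factor $W$ of rank $N-1$ with two
different slopes at some end, say at $+$. By duality we may assume that
$W\subset\V$. Let $L=\V/W$. Choose a slope $\mu$ of $W_+$ different from that
of $L_+$, and add $s$ to an exact degree on $\V_+^\mu$. On $W$ this is a
family as in subsection \ref{Sfam}, with $k_-=0$. The heights of $W$ tend to
infinity with $s$, while that of $L$ is constant. Afterwards we may raise
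$\V_+/W_+$. So, for large $s$, we can give $L$ any height not less than
$a_1(W)$, without affecting $W$.

Suppose that $\delta_j(W)=0$ for a good $j$ and a large $s$. Give $L$ the
height $a_{N-j}(W)$. Then \eqref{two} applies to $W\oplus L$, and \eqref{ext}
gives \eqref{goal}. By Lemma \ref{Lwidth}, it suffices to find a good $j$ such
that $N-1$ does not divide $jk_+$. For $N=3$ take $j=1$. For even $N\ge6$ take
$j=N/2-1$. For odd $N\ge7$, one of $(N-1)/2$ and $(N-3)/2$ will do.

For $N=5$ the value $j=2$ is good. If $\delta_2(W)>0$ for all large $s$, then
Lemma \ref{Lwidth}(ii) gives a large $s$ with $a_4(W)-a_1(W)\le d$. Give $L$
the height $a_1(W)$. Then $S_i\le G_{ii}d=\frac25d\rho_i$, which suffices.

\subsection{Other reducible modules}\label{Scan}
Since $q$ has infinite order, there is a group homomorphism $\chi:\C^*\to\R$
with $\chi(q)=1$. Let $V$ be a local module over $K_\pm$ with a degree. Let
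$e$ span its top exterior power, and let $c$ be the leading coefficient of the
scalar $Te/e$. The number
$$\kappa(V)=\nu(e)\pm\chi(c)$$
does not depend on $e$, and it is additive in exact sequences. Give each
simple module $E$ an exact degree with $\kappa(E)=0$. Regard
$\V_\pm=\bigoplus E\otimes J_E$, as a space with a degree, as an orthogonal
sum of copies of the $E$. These degrees are exact, and by {\bf B}, $\kappa$
vanishes on all the subquotients.

For a subquotient $W$ of $\V$, the determinant of $T$ is a monomial. Hence
$\hgt W=\kappa(W_+)+\kappa(W_-)=0$. So {\it every composition factor of $\V$
has mean height zero.} If a factor has only one slope at each end, these two
slopes are opposite, and all its heights vanish by Lemma \ref{Lgap}(i). In
view of \eqref{ext}, this settles the case where all the factors are of this
kind.

It remains to consider factors of ranks $N_\alpha\le N-2$, with $N\ge4$. By
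\eqref{green} and \eqref{ext},
$$2S_i\le d\,\max\sum i_\alpha(N_\alpha-i_\alpha),$$
where $0\le i_\alpha\le N_\alpha$ and $\sum i_\alpha=i$. Divide the factors
into two groups, each of total rank at least $2$. Let $x,y$ be the sums of the
$i_\alpha$ over these groups, and let $x',y'$ be the sums of the
$N_\alpha-i_\alpha$. The sum above is at most
$$xx'+yy'=i(N-i)-(xy'+x'y).$$
If one of $x,y,x',y'$ is zero, then $xy'+x'y\ge2\min(i,N-i)$. Otherwise
$xy'+x'y\ge N-2$. For $N\ge5$, both bounds are at least $2i(N-i)/(N-1)$, and
\eqref{goal} follows.

\subsection{The case $N=4$}
We obtain $S_i\le d/2$ for all $i$, which implies \eqref{goal}.

In the family of subsection \ref{Sfam} we can make two {\it moves} of size
$\sigma$. One replaces $s$ by $s+\sigma$. The other replaces $s$ by $s-\sigma$
and adds the constant $\sigma$ to $\nu_+$. They add $\sigma$ to the degrees of
complementary sets of vectors of an orthogonal basis. The degree of a given
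covector is attained on one of the two sets. So one of the moves, for all
$\sigma$, preserves the height of a given rank one quotient.

\step{1} {\it Factors of rank at most $2$.} By \eqref{ext}, it suffices that
the mean heights of the factors be equal and that at most one factor have a
nonzero gap. The degrees of subsection \ref{Scan} achieve this, except
possibly when $W\subset\V$ and $\V/W$ are irreducible of rank $2$ and $W$ has
two slopes at some end. One of these slopes has multiplicity at most one in
$\V/W$. Add $s$ to the degree on the corresponding component, choosing $s$ by
Lemma \ref{Lwidth} so that the gap of $W$ vanishes. The mean height of $\V/W$
is now at most that of $W$, and we raise $\V/W$ to make them equal.

\step{2} {\it The situation of subsection \ref{Sbig}.} Take a large $s$ with
$\delta_1(W)=0$. Up to a common constant, the heights of $W$ are $0,0,g$, with
$g\le d$. Make a move preserving the height of $W/\langle e_1,e_2\rangle$,
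until the sum of the heights has grown by $g/2$. Give $L$ the height $g/2$.
The heights of $\langle e_1,e_2\rangle$ are nonnegative with sum $g/2$, and
the other two are $g/2$ and $g$. By \eqref{ext}, $S_i\le g/2$.

\step{3} {\it $\V$ is irreducible, and both $k_\pm$ can be chosen odd.}
Reverse the directions of the parameters if necessary, adding constants to the
degrees. We may then assume that each parameter is added to the degree of just
one basis vector. For $F$ of rank $2$, we have
$$\hgt F=\max(s,s_F)+\max(t,t_F)+\text{const}.$$
The degree $\nu_+$ on $F$ is independent of $s$ for $s\le s_F$, and that on
$\V/F$ is independent of $s$ for $s\ge s_F$. The same holds for $\nu_-$ and
$t$. With $F=F_2$, define
\begin{gather*}
Z_1=\{\delta_1=0<\delta_2,\ s<s_F,\ t<t_F\},\\
Z_3=\{\delta_3=0<\delta_2,\ s>s_F,\ t>t_F\}.
\end{gather*}
These sets are open by the preceding remark. Their components lie in those of
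$\{\delta_2>0\}$, which are uniformly bounded. For $j=1,3$, the union
$Z_j\cup\{\delta_j>0\}$ is disjoint, so its components are uniformly bounded
too. The Hex theorem gives a point outside both unions.

At this point the heights are $0,0,g,g$ up to a constant, with $g\le d$. If
$g>0$, we may assume by symmetry that $s\ge s_F$ and $t\le t_F$. Pass to
$(s+g/2,\,t-g/2)$. Now the heights of $F$ lie in $[0,g/2]$ and have sum $g/2$.
Those of $\V/F$ lie in $[g/2,g]$ and have sum $3g/2$. Hence $S_i\le g/2$.

\step{4} {\it The other irreducible modules.} We may take $k_+=2$. We claim
that the components of $Z=\{\delta_2>0,\ S_2>d/2\}$ have bounded width in one
fixed direction. If $k_-$ can be chosen odd, this is Lemma \ref{Lwidth}(i).

Otherwise, by {\bf B}, each $\V_\pm$ is the sum of two planes with slopes
$\mu_\pm$ and $-\mu_\pm$. By symmetry, assume that $\mu_-\le d/2$. Suppose
that a component of $Z$ contains two points with very distant values of $s$.
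Let $\omega$ span $\wedge^2F_2$. By Lemma \ref{Lwidth}(ii),
$\omega\wedge T\omega\ne0$. At the midpoint of the two points,
$f_{F_2}<-d/2$ by convexity. The function $f^+$ has derivative $-1$, $0$ or
$1$, and at both points it is within a fixed distance of its infimum. So it is
constant on a long interval around the midpoint. This means that there the
component of $\omega$ in $\V_+^{\mu_+}\wedge\V_+^{-\mu_+}$ exceeds the other
two in degree by more than $2\mu_+$. Hence $\nu_+(T\omega)\le\nu_+(\omega)$,
and
$$4\bar a\le\hgt\omega+\hgt T\omega\le2\hgt\omega+2\mu_- .$$
Thus $f_{F_2}\ge-d/2$. This contradiction proves the claim.

The Hex theorem now gives a point outside $Z$ with $\delta_1=0$. Up to a
constant, its heights are $0,0,x,y$, and $x+y=2S_2\le d$. Make a move of size
$(y-x)/2$ preserving the height of $\V/\langle e_1,e_2,e_3\rangle$. The
heights of $\langle e_1,e_2,e_3\rangle$ then lie in $[0,(x+y)/2]$ and have sum
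$y$. By \eqref{ext}, $S_1,S_3\le y/2$ and $S_2\le(x+y)/2$. This completes the
proof of Proposition \ref{Pmain}. \qed

\section{Cyclic degrees and the upper bound}

We now show that one unit of order is enough to lower $\epsilon$ by one in the
inequalities $S_i\le\epsilon\rho_i$. Fix an end, and put $\zeta=w^{\pm1}$, so
that $n_\pm(\zeta)=-1$.

Let $V$ be a local module of dimension $k$, let $p$ be an integer not less
than its slopes, and put $\phi=\zeta^pT$. A degree on $V$ is {\it $p$-cyclic}
if, for some $u$, the vectors $u,\phi u,\dots,\phi^{k-1}u$ form an orthogonal
basis and have one and the same degree $c$. By {\bf A}, $\phi$ does not
increase such a degree. Hence $T$ increases it by at most $p$.

\subsection{Passing from $p$ to $p+1$}

\begin{lemma}\label{Lwr}
Let $u$ be a cyclic vector of an operator $A$ on $\C^k$, and let $Y$ be a
subspace of codimension $r$. For all $\lambda$ outside a discrete set, the
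vectors $A^ie^{\lambda A}u$, $0\le i<r$, are independent modulo $Y$.
\end{lemma}

\begin{proof}
Let $Y$ be defined by linear forms $\xi_1,\dots,\xi_r$. The entire functions
$\xi_j(e^{\lambda A}u)$ are linearly independent, since $u$ is cyclic. So
their Wronskian $\det\big(\xi_j(A^ie^{\lambda A}u)\big)$ is not identically
zero.
\end{proof}

\begin{lemma}\label{Lstep}
Let $S_j\le\epsilon\rho_j$ for all $j$, with $\epsilon\ge N^2/2$. Assume that,
at one end, $\V_\pm$ is an orthogonal sum of submodules $V\oplus V'$, and that
the degree on $V$ is $p$-cyclic. This degree can be replaced by a
$(p+1)$-cyclic one so that the inequalities $S_j\le\epsilon\rho_j$ persist. If
$V'=0$, one can achieve $S_j\le(\epsilon-1)\rho_j$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset V$ be the set of vectors of degree at most $c$. The map
$\phi$ induces a linear operator $A$ on $\Lambda/\zeta\Lambda=\C^k$, and the
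class $\bar u$ of $u$ is cyclic. Choose $u'\in\Lambda$ with the class
$e^{\lambda A}\bar u$. The vectors $b_i=\phi^iu'$, $0\le i<k$, again form an
orthogonal basis, with degrees $c$. Define the new degree by keeping them
orthogonal and giving $b_i$ the degree $c+i-(k-1)/2$. Since $(\zeta\phi)^iu'$
is a constant multiple of $\zeta^ib_i$, the new degree is $(p+1)$-cyclic. The
mean $\bar a$ does not change. On every exterior power, the degree changes by
at most $N^2/8$.

Let $\omega=e_1\wedge\dots\wedge e_j$, where the $e_i$ are taken for the old
degrees. Expand $\omega$ along the exterior products of an orthogonal basis of
$V'$, and take a term of the largest degree. Its coefficient
$\omega'\in\wedge^rV$ is decomposable, since it is obtained from $\omega$ by
contraction and projection. The leading term of $\omega'$ thus defines an
$r$-dimensional subspace of $\Lambda/\zeta\Lambda$. By Lemma \ref{Lwr}, we can
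choose $\lambda$, the same for all $j$, so that this subspace is transversal
to the classes of $b_0,\dots,b_{k-r-1}$. Then the old degree of $\omega'$ is
attained on its component along $b_{k-r}\wedge\dots\wedge b_{k-1}$. So the
height of $\omega$ grows by at least $r(k-r)/2\ge0$. If $V'=0$, this gain is
$\rho_j$.

By \eqref{min}, an element of $\wedge^j\V$ that is not a multiple of $\omega$
had height at least $j\bar a-S_j+\delta_j$. Moreover,
$$S_j-\delta_j\le\tfrac12(S_{j-1}+S_{j+1})\le\epsilon\rho_j-\epsilon/2 .$$
Its new height is therefore at least
$$j\bar a-\epsilon\rho_j+\epsilon/2-N^2/8\ge j\bar a-(\epsilon-1)\rho_j .$$
Since $j\bar a-S_j$ is the least height in $\wedge^j\V$, the lemma follows.
\end{proof}

\subsection{Adding a slope}

\begin{lemma}\label{Lmerge}
Let $V\oplus V'$ be an orthogonal sum of local modules, of dimension $n\le N$.
Assume that $V$ is zero or has a $p$-cyclic degree. Assume that $V'$ has one
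slope $\mu$, with $\lceil\mu\rceil=p$, and an exact degree. Then some
$p$-cyclic degree on $V\oplus V'$ differs from the given one by at most $C_N$.
\end{lemma}

\begin{proof}
Let $u$, $k$, $c$ be as in the definition of the cyclic degree on $V$; if
$V=0$, take them to be zero. Choose an orthogonal basis $b_k,\dots,b_{n-1}$ of
$V'$ with degrees in $(c-1,c]$. For $\C$-linear combinations $x_j$ of these
vectors, put $u'=u+\sum_{j<n}\zeta^jx_j$. Then
\begin{equation}\label{katz}
\phi^iu'=\phi^iu+L_i\sum_{j<n}q^{\pm ij}\zeta^jx_j,\qquad 0\le i<n .
\end{equation}
Here $L_i$ is the $K_\pm$-linear map that agrees with $\phi^i$ on the chosen
basis. It changes degrees by at most $N$.

Let $\Delta$ be the determinant of the right-hand sides of \eqref{katz} in the
basis $u,\dots,\phi^{k-1}u,b_k,\dots,b_{n-1}$. It is a polynomial over $K_\pm$
of degree at most $n$ in the coordinates of the $x_j$. The Vandermonde matrix
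$(q^{\pm ij})$ is invertible. So there are coordinates {\it in $K_\pm$}, with
$n_\pm\le C_N$, for which the last term of \eqref{katz} equals $0$ for $i<k$
and $b_i$ for $i\ge k$. There $\Delta=1$. Hence some coefficient of $\Delta$
has $n_\pm\ge-C_N$, and so $n_\pm(\Delta)\ge-C_N$ for suitable {\it complex}
coordinates.

For this choice, the vectors $\phi^iu'$ form a basis, and their degrees are at
most $c$. By Cramer's rule, the transition matrix and its inverse have
$n_\pm\le C_N$. Declare this basis orthogonal, with all degrees equal to $c$.
\end{proof}

\subsection{End of the proof of Theorem \ref{T3}}
Let $N\ge4$. Start from the degrees of Proposition \ref{Pmain}, and note that
$\frac{N-3}{N-1}=c_N-1$. At each end, go through the slopes in increasing
order. Suppose that the sum of the components already treated has a cyclic
degree, and let $\mu$ be the next slope. Apply Lemma \ref{Lstep} until that
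degree is $\lceil\mu\rceil$-cyclic. Then add $\V_\pm^\mu$ by Lemma
\ref{Lmerge}. The latter lemma is used at most $2N$ times in all. We arrive at
$\lceil\mu_\pm\rceil$-cyclic degrees on $\V_\pm$ with
$$S_j\le(\epsilon_++\epsilon_-+N^2/2)\,\rho_j,$$
where $\epsilon_\pm$ are integers and
$0\le\epsilon_\pm\le(c_N-1)\mu_\pm+C_N$.

Now apply Lemma \ref{Lstep} with $V'=0$, $\epsilon_+$ times at one end and
$\epsilon_-$ times at the other. This gives $S_j\le N^2\rho_j/2$, and so
$a_N-a_1=S_1+S_{N-1}\le C_N$. The operator $T$ increases the new degrees by at
most $\lceil\mu_\pm\rceil+\epsilon_\pm$. Lemma \ref{Lgap}(ii) and Proposition
\ref{Pmod} complete the proof. \qed

\section{Optimality of the bound}

Here $h>0$ is arbitrary, and we prove Theorem \ref{T4}.

\subsection{Returning to exact degrees}

\begin{lemma}\label{Lback}
Let $V$ be a local module of dimension at most $N$ with the largest slope
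$\mu$, and let $\nu(Tu)\le\nu(u)+\mu+\epsilon$ for all $u$. There is a degree
$\nu'$ with
$$\nu\le\nu'\le\nu+(N-1)\epsilon,\qquad\nu'(Tu)\le\nu'(u)+\mu .$$
It is exact on $V^\mu$, and it makes $V^\mu$ orthogonal to the sum of the
other components.
\end{lemma}

\begin{proof}
Put $\nu'(u)=\sup_{j\ge0}\big(\nu(T^ju)-j\mu\big)$. By the estimate for the
shortest relation in {\bf A}, the supremum is attained for some $j<N$. This
gives both inequalities. On the top exterior power of $V^\mu$, the operator
$T$ adds exactly $\mu\dim V^\mu$ to the degree. So $\nu'(Tu)=\nu'(u)+\mu$ on
$V^\mu$. Let $u\in V^\mu$, and let $u'$ lie in the sum of the other
components. For large $j$,
$$\nu'(u+u')\ge\nu'(T^ju+T^ju')-j\mu=\nu'(u).$$
This proves the orthogonality.
\end{proof}

\subsection{The matrices}
Fix $p$ with $3\le p\le N-1$. Let $r$ be a large integer coprime to $p(p-1)$,
and put $h'=h/r$. Let $B(z)$ be the $p\times p$ companion matrix of the
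equation
\begin{equation}\label{model}
\varphi(z+ph')=e^{iz}\big(\varphi(z+h')+\varphi(z)\big).
\end{equation}
Its nonzero entries are $B_{j,j+1}=1$ and $B_{p1}=B_{p2}=e^{iz}$. By {\bf A},
its slopes are read from the roots of $X^p=e^{iz}(X+1)$. At $+i\infty$ they
all equal $-1/p$. At $-i\infty$ one of them is $0$, and the others equal
$1/(p-1)$.

Put $B_r(z)=B(z+(r-1)h')\cdots B(z)$. In a product of entries contributing to
$B_r$, a factor $1$ raises the index by $1$, and an exponential factor lowers
it by $p-1$ or $p-2$. So the powers of $e^{iz}$ occurring in $B_r$ lie between
$r/p-1$ and $r/(p-1)+1$. Define
$$k=\Big\lfloor\frac{r(N-1)}{N(p-1)}\Big\rfloor-1,\qquad
\mu_+=k-\frac rp,\qquad\mu_-=\frac r{p-1}-k .$$
Then $d=\mu_++\mu_-=r/(p(p-1))$ and $|\mu_--pd/N|\le2$. The number
$(pk-r)/(N-p)$ lies strictly between $\mu_--2N$ and $\mu_--1$. Hence there are
integers $\lambda_1,\dots,\lambda_{N-p}$ with sum $pk-r$ and with
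$\mu_--2N-1<\lambda_j<\mu_-$. Let
$$M(z)=\diag\big(e^{-ikz}B_r(z),\ c\,e^{i\lambda_1z},\ e^{i\lambda_2z},\dots,
e^{i\lambda_{N-p}z}\big),$$
with $c$ chosen so that $\det M=1$. For large $r$, the numbers $k$, $\mu_+$ and
$\lambda_j$ are positive, and $n_\pm(M)\le\mu_\pm+1$.

The module of $M$ is a sum $\V=W\oplus W'$, where $W$ corresponds to the first
block. Let $W^0$ be the module of tempered solutions of the system with the
matrix $B$ and the step $h'$. It is a module over $\C[w^r,w^{-r}]$.
Multiplication by $e^{-ikz(z-h)/2h}$ turns a basis of $W^0$ into a basis of
$W$, and multiplies the matrix of $T$ by a constant multiple of $w^{-k}$. By
Proposition \ref{Pmod}, $W_+$ has the single slope $\mu_+$, and $W_-$ has the
slope $\mu_-$ of multiplicity $p-1$ and the simple slope $-k$. The slopes of
$W'_\pm$ are $\mp\lambda_j$. In particular, $\mu_\pm$ are the largest slopes
of $\V$.

\begin{lemma}\label{Lspread}
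For any exact degrees on $W$, one has $a_p-a_1\ge(p-2)d$.
\end{lemma}

\begin{proof}
The denominator of each slope of $W$ or $W^0$ equals the dimension $n$ of the
corresponding component. For $u\ne0$ in such a component, the exact degrees of
$u,Tu,\dots,T^{n-1}u$ are distinct modulo $\Z$. So these vectors form an
orthogonal basis, and the exact degree on the component is unique up to an
additive constant. It follows that any exact degrees on $W$ are obtained from
exact degrees $\nu^0_\pm$ on $W^0$ by extension of scalars. This operation
preserves orthogonal bases and multiplies the heights by $r$.

Take a basis of $W^0$ orthogonal at both ends. Its degrees $\nu^0_+$ lie in
one coset of $\frac1p\Z$. The classes modulo $\Z$ of the degrees of an
orthogonal basis do not depend on the basis. So $p-1$ of its vectors have
degrees $\nu^0_-$ that lie in one coset of $\frac1{p-1}\Z$ and are distinct
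modulo $\Z$. The heights of these $p-1$ vectors lie in one coset of
$\frac1{p(p-1)}\Z$. They are distinct, because $p$ and $p-1$ are coprime.
Hence two of them differ by at least $(p-2)/(p(p-1))$. It remains to multiply
by $r$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
Take any basis of $\V$, and let $\M$ be its monodromy matrix. Declare this
basis orthogonal at both ends, with all degrees zero. Then all the heights are
zero. Apply Lemma \ref{Lback} at each end, with $\epsilon=n_\pm(\M)-\mu_\pm$.
At the end $+$, it makes $W_+$ exact and orthogonal to $W'_+$. At the end $-$,
it splits off the component of slope $\mu_-$. Apply it again to the sum of the
remaining components, and so on, to split off those of the slopes $\lambda_j$.
Each time $\epsilon\le2N+1$. What is left is the line of slope $-k$.

Now $W$ has exact degrees and is orthogonal to $W'$ at both ends. So its
heights are among those of $\V$, and these lie in the interval
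$$\big[\,0,\ (N-1)\big(n_+(\M)+n_-(\M)-d\big)+C_N\,\big].$$
By Lemma \ref{Lspread},
\begin{equation}\label{low}
n_+(\M)+n_-(\M)\ge\frac{N+p-3}{N-1}\,d-C_N .
\end{equation}
Since $d\le n_+(M)+n_-(M)\le d+2$, the choice $p=N-1$ proves the first
statement of the theorem.

For $N\ge5$, take $p=\lceil N/2\rceil$. Then $M\in\tau_{n,n}$ for some
$n\le pd/N+3$, while
$$\frac{N+p-3}{N-1}>\frac{2p}N .$$
So \eqref{low} gives $n_+(\M)+n_-(\M)>2n$ for large $r$. This proves the
second statement. \qed

\begin{thebibliography}{99}

\bibitem{AB} D.~V. Anosov and A.~A. Bolibruch, {\it The Riemann--Hilbert
problem}, Vieweg, 1994.

\bibitem{BP} T. Bridgeland and M. van der Put, Riemann--Hilbert for linear
$q$-difference equations, arXiv:2612.33045.

\bibitem{BF} V. Buslaev and A. Fedotov, On the difference equations with
periodic coefficients, arXiv:math-ph/0206020.

\bibitem{DV} L. Di Vizio, Local analytic classification of $q$-difference
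equations with $|q|=1$, arXiv:0802.4223.

\bibitem{F1} A.~A. Fedotov, On minimal entire solutions of the one-dimensional
difference Schr\"odinger equation with the potential $v(z)=e^{-2\pi iz}$,
{\it Zap. Nauchn. Sem. POMI} {\bf461} (2017), 279--297.

\bibitem{F2} A.~A. Fedotov, Monodromization and difference equations with
meromorphic periodic coefficients, {\it Funktsional. Anal. i Prilozhen.}
{\bf52}:1 (2018), 92--97.

\bibitem{G} D. Gale, The game of Hex and the Brouwer fixed-point theorem,
{\it Amer. Math. Monthly} {\bf86} (1979), 818--827.

\bibitem{GW} S. Garoufalidis and C. Wheeler, Modular $q$-holonomic modules,
arXiv:2203.17029.

\bibitem{Ka} N.~M. Katz, A simple algorithm for cyclic vectors, {\it Amer. J.
Math.} {\bf109} (1987), 65--70.

\bibitem{Ke} K.~S. Kedlaya, {\it $p$-adic differential equations}, Cambridge
University Press, 2010.

\bibitem{P} C. Praagman, Fundamental solutions for meromorphic linear
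difference equations in the complex plane, and related problems, {\it J. Reine
Angew. Math.} {\bf369} (1986), 101--109.

\bibitem{PR} M. van der Put and M. Reversat, Galois theory of $q$-difference
equations, arXiv:math/0507098.

\bibitem{Ra} E.~M. Rains, The noncommutative geometry of elliptic difference
equations, arXiv:1607.08876.

\bibitem{SV} Y. Soibelman and V. Vologodsky, Noncommutative compactifications
and elliptic curves, {\it Int. Math. Res. Not.} (2003), no.~28, 1549--1569.

\end{thebibliography}
\end{document}
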